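\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}

\begin{document}

\title[Discretization of Frame Measures]{Discretization of Frame Measures by the Mean Value Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han and Weber proved that a Bessel measure for a compactly supported measure on $\br^d$ remains Bessel when its mass in each cube of a grid is moved to an arbitrary point of that cube, and that a frame measure remains a frame measure if the grid is fine enough. We give a short proof. The Bessel inequality controls every constant complex translation of the frequencies, and the mean value property turns a variable translation into an average of constant ones. The argument works in all dimensions at once and also yields their stability theorem. We further show that atomic frame measures can still be obtained without compact support, although a uniform grid may then fail for every mesh size.
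\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

The norm of a function $f\in L^2[0,1]$ can be read from its Fourier transform in a continuous way and in a discrete way:
\[
\int_{\br}|\hat f(x)|^2\,dx=\int_0^1|f(t)|^2\,dt=\sum_{k\in\bz}|\hat f(k)|^2 .
\]
The counting measure on the right is obtained from the Lebesgue measure on the left by moving the mass of each interval $[k,k+1)$ to the point $k$.

Dutkay, Han and Weber \cite{DHW14} showed that such a passage is possible for every compactly supported measure $\mu$ on $\br^d$, singular or not. They call $\nu$ a frame measure for $\mu$ when
\begin{equation}\label{eq1.1}
\int|\widehat{f\,d\mu}|^2\,d\nu\simeq\int|f|^2\,d\mu,\quad(f\in L^2(\mu)).
\end{equation}
Their discretization theorem \cite[Theorem 2.11]{DHW14} concerns the measure obtained by collecting the $\nu$-mass of each cube of a grid at an arbitrary point of that cube. It says that the upper estimate in \eqref{eq1.1} survives for every grid, and that both estimates survive for all sufficiently fine grids. Hence a frame measure always produces a weighted Fourier frame. The purpose of this paper is to give a simpler proof of this theorem.

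The difficulty is that the displacement varies from one frequency to another. The proof in \cite{DHW14} handles it by the method of Duffin and Schaeffer \cite{DS52}, which was used for sequences in \cite[Proposition 2.3]{DHSW11}. One expands $\widehat{f\,d\mu}$ in a Taylor series, applies a weighted Cauchy--Schwarz inequality, bounds the derivatives of all orders, and sums the bounds. For $d\geq2$ a further step is needed, because the direction of differentiation depends on the frequency; this step is omitted in the arXiv version of \cite{DHW14}, and in \cite{DHSW11} it is an induction on the coordinates. Another established route to discretization is that of coorbit theory \cite{FG89,FR05}, where one constructs an integrable reproducing kernel and estimates its oscillation.

The bare existence of an atomic frame measure also follows from an elementary approximation argument for general continuous frames; see \cite[Lemma 2.2]{Bow18} and \cite[Section 5]{FS19}. Freeman and Speegle \cite{FS19} even remove the weights, using the solution of the Kadison--Singer problem. These results select their own sampling points, so they do not give the statement about uniform grids and arbitrary points.

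Our proof has two steps. Translating $\widehat{f\,d\mu}$ by a fixed \emph{complex} vector multiplies $f$ by a bounded function, so the Bessel inequality applies to it directly. By the mean value property, each small increment of $\widehat{f\,d\mu}$ is dominated by one and the same average of such translations. We need no series expansion, derivative estimate, auxiliary kernel, induction on the dimension, or measurable selection.

The ingredients have a long history. Bounding values of an entire function of exponential type by area integrals goes back to Plancherel and P\'olya \cite{PP37}, and local bounds for increments are familiar from sampling in Bergman spaces \cite{Lue85}. The effect of real translations on the Bessel inequality is observed in \cite[Proposition 2.3]{DHW14}. What we add is to use complex translations and to integrate the area estimate against the Bessel measure itself. We are not aware of an earlier proof of the theorem along these lines.

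We close this section with the definitions. Section 2 contains the complete proof of the discretization theorem (Theorem \ref{th2.3}), followed by its consequence for weighted frames and by the stability theorem of \cite{DHW14} (Corollary \ref{cor2.5}). Section 3, which is not needed for that proof, explains what remains true when $\mu$ has unbounded support.

\begin{definition}
Throughout, $\mu$ is a Borel probability measure on $\br^d$, $\|f\|$ is the norm in $L^2(\mu)$, and $Q=[0,1)^d$. For $\zeta\in\bc^d$ and $t\in\br^d$ put $e_\zeta(t)=e^{2\pi i\zeta\cdot t}$. The dot product is bilinear, and $|\zeta|$ is the Euclidean norm. For $f\in L^2(\mu)$ we write
\begin{equation}\label{eq1.2}
F(x)=\widehat{f\,d\mu}(x)=\int e^{-2\pi ix\cdot t}f(t)\,d\mu(t),\quad(x\in\br^d).
\end{equation}
\end{definition}

\begin{definition}
A Borel measure $\nu$ on $\br^d$ is a {\it Bessel measure} for $\mu$, with bound $B>0$, if
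\[
\int|F|^2\,d\nu\leq B\|f\|^2,\quad(f\in L^2(\mu)).
\]
It is a {\it frame measure}, with bounds $A,B>0$, if in addition $\int|F|^2\,d\nu\geq A\|f\|^2$ for all $f\in L^2(\mu)$.
\end{definition}

\section{Stability and discretization}

We first recall why Tonelli's theorem may be used with a Bessel measure. The argument is that of \cite[Proposition 2.1]{DHW14}.

\begin{lemma}\label{lem2.1}
Every Bessel measure $\nu$ for $\mu$ is finite on bounded sets.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $|\widehat\mu(x)|\geq\frac12$ for $|x|<\delta$. For $a\in\br^d$ and $f=e_a$ we have $F(x)=\widehat\mu(x-a)$, so $\nu(\{x:|x-a|<\delta\})\leq4B$.
\end{proof}

In the rest of this section $\mu$ is supported in the ball $|t|\leq M$, where $M>0$, and
\[
\eta(\rho):=2^d\left(e^{4\pi M\rho}-1\right),\quad(\rho>0).
\]
Note that $\eta(\rho)\to0$ as $\rho\to0$. For $f\in L^2(\mu)$ define the oscillation
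\[
\omega_\rho(x):=\sup_{y\in\br^d,\ |y|\leq\rho}|F(x+y)-F(x)|,\quad(x\in\br^d).
\]
As a supremum of continuous functions, $\omega_\rho$ is Borel measurable.

\begin{theorem}\label{th2.2}
If $\nu$ is a Bessel measure for $\mu$ with bound $B$, then
\begin{equation}\label{eq2.1}
\|\omega_\rho\|_{L^2(\nu)}\leq\eta(\rho)\sqrt B\,\|f\|,\quad(\rho>0,\ f\in L^2(\mu)).
\end{equation}
\end{theorem}

\begin{proof}
Since $\mu$ has compact support, \eqref{eq1.2} defines an entire function $F$ on $\bc^d$. Let $U=\{\zeta\in\bc^d:|\zeta|\leq2\rho\}$ and let $m$ be the Lebesgue measure on $\bc^d$, normalized so that $m(U)=1$.

Fix $\zeta\in U$. Then $F(x+\zeta)-F(x)$ is the Fourier transform of $(e_{-\zeta}-1)f\,d\mu$ at $x$, and $|e_{-\zeta}-1|\leq e^{4\pi M\rho}-1$ on the support of $\mu$. The Bessel inequality gives
\begin{equation}\label{eq2.2}
\int|F(x+\zeta)-F(x)|^2\,d\nu(x)\leq\left(e^{4\pi M\rho}-1\right)^2B\|f\|^2.
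\end{equation}

Now fix $x,y\in\br^d$ with $|y|\leq\rho$. The ball $\{\zeta\in\bc^d:|\zeta-y|\leq\rho\}$ lies in $U$ and has $m$-measure $4^{-d}$. The entire function $\zeta\mapsto F(x+\zeta)-F(x)$ is harmonic, so its value at $y$ is its mean over this ball. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq2.3}
|F(x+y)-F(x)|^2\leq4^d\int_U|F(x+\zeta)-F(x)|^2\,dm(\zeta).
\end{equation}
The right side does not depend on $y$, so it bounds $\omega_\rho(x)^2$. Integrating with respect to $\nu$ and using Tonelli's theorem and \eqref{eq2.2}, we obtain \eqref{eq2.1}.
\end{proof}

The discretization theorem \cite[Theorem 2.11]{DHW14} now follows from the triangle inequality.

\begin{theorem}\label{th2.3}
Let $\nu$ be a Bessel measure for $\mu$ with bound $B$. Let $r>0$, choose any points $x_k\in r(k+Q)$, $k\in\bz^d$, and put
\[
\nu':=\sum_{k\in\bz^d}\nu(r(k+Q))\,\delta_{x_k},\qquad\eta:=\eta(r\sqrt d).
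\]
\begin{enumerate}
\item The measure $\nu'$ is a Bessel measure for $\mu$ with bound $(1+\eta)^2B$.
\item If $\nu$ is a frame measure with bounds $A,B$ and $r$ is so small that $\eta<\sqrt{A/B}$, then $\nu'$ is a frame measure for $\mu$ with bounds $(\sqrt A-\eta\sqrt B)^2$ and $(1+\eta)^2B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T(x)=x_k$ for $x\in r(k+Q)$. Then $\|F\|_{L^2(\nu')}=\|F\circ T\|_{L^2(\nu)}$. Since $|T(x)-x|\leq r\sqrt d$, we also have $|F\circ T-F|\leq\omega_{r\sqrt d}$. By Theorem \ref{th2.2},
\[
\Bigl|\,\|F\|_{L^2(\nu')}-\|F\|_{L^2(\nu)}\Bigr|\leq\|F\circ T-F\|_{L^2(\nu)}\leq\eta\sqrt B\,\|f\|,
\]
which gives both assertions.
\end{proof}

\begin{corollary}\label{cor2.4}
In the situation of Theorem \ref{th2.3}(2), let $c_k=\nu(r(k+Q))^{1/2}$. Then $\{c_ke_{x_k}:k\in\bz^d\}$ is a frame for $L^2(\mu)$, with the bounds given there.
\end{corollary}

\begin{proof}
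We have $\sum_k|\langle f,c_ke_{x_k}\rangle|^2=\int|F|^2\,d\nu'$.
\end{proof}

The stability theorem \cite[Theorem 2.10]{DHW14} is equally immediate.

\begin{corollary}\label{cor2.5}
If $\nu$ is a Bessel measure for $\mu$ with bound $B$, then for all $\rho>0$ and $f\in L^2(\mu)$,
\[
\int\sup_{|y|\leq\rho}|F(x+y)|^2\,d\nu(x)\leq(1+\eta(\rho))^2B\|f\|^2.
\]
If $\nu$ is a frame measure with bounds $A,B$ and $\eta(\rho)<\sqrt{A/B}$, then also
\[
\int\inf_{|y|\leq\rho}|F(x+y)|^2\,d\nu(x)\geq\bigl(\sqrt A-\eta(\rho)\sqrt B\bigr)^2\|f\|^2.
\]
\end{corollary}

\begin{proof}
The supremum and the infimum of $|F(x+y)|$ over $|y|\leq\rho$ are semicontinuous in $x$, and each differs from $|F(x)|$ by at most $\omega_\rho(x)$. Apply the triangle inequality in $L^2(\nu)$ and Theorem \ref{th2.2}.
\end{proof}

\begin{remark}\label{rm2.6}
The factor $2^d$ in $\eta$ comes from averaging over a ball. A reader interested in constants can remove it by using the Gaussian measure $d\gamma=(a/\pi)^de^{-a|\zeta|^2}d\zeta$ on $\bc^d$, $a>0$, and Bargmann's reproducing formula \cite{Bar61}. Indeed, put $k_y(\zeta)=e^{ay\cdot\bar\zeta}-1$. The Gaussian integral $\int e^{u\cdot\zeta+v\cdot\bar\zeta}\,d\gamma(\zeta)=e^{u\cdot v/a}$, valid for $u,v\in\bc^d$, gives for $y,t\in\br^d$
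\begin{gather*}
\int(e_{-\zeta}(t)-1)k_y(\zeta)\,d\gamma(\zeta)=e_{-y}(t)-1,\\
\int|k_y|^2\,d\gamma=e^{a|y|^2}-1,\qquad\int|e_{-\zeta}(t)-1|^2\,d\gamma(\zeta)=e^{4\pi^2|t|^2/a}-1.
\end{gather*}
By the first identity and Fubini's theorem, $F(x+y)-F(x)=\int(F(x+\zeta)-F(x))k_y(\zeta)\,d\gamma(\zeta)$. The Cauchy--Schwarz inequality and the Bessel inequality then yield, as before,
\begin{align*}
\|\omega_\rho\|_{L^2(\nu)}^2&\leq(e^{a\rho^2}-1)\,B\int\|(e_{-\zeta}-1)f\|^2\,d\gamma(\zeta)\\
&\leq(e^{a\rho^2}-1)(e^{4\pi^2M^2/a}-1)\,B\|f\|^2.
\end{align*}
For $a=1$ this is the constant that appears in the proof in \cite{DHW14}. The choice $a=2\pi M/\rho$ shows that all results of this section hold with $\eta(\rho)=e^{2\pi M\rho}-1$, which does not depend on $d$.
\end{remark}

\section{Measures with unbounded support}

Compact support is assumed in \cite[Theorem 2.10]{DHW14} and is used in the proof of \cite[Theorem 2.11]{DHW14}, but it is not repeated in the statement of the latter. We therefore settle that statement for a general $\mu$ as well. The existence of an atomic Bessel or frame measure remains true, while the assertion about uniform grids does not.

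The first fact is a special case of the approximation argument in \cite{Bow18,FS19}, which we include for completeness.

\begin{proposition}\label{pr3.1}
Let $\mu$ be any Borel probability measure on $\br^d$, let $\nu$ be a Bessel measure for $\mu$, and let $\epsilon>0$. There is an atomic measure $\nu'$ such that
\[
\Bigl|\,\|F\|_{L^2(\nu')}-\|F\|_{L^2(\nu)}\Bigr|\leq\epsilon\|f\|,\quad(f\in L^2(\mu)).
\]
In particular $\nu'$ is a Bessel measure, and it is a frame measure if $\nu$ is one with lower bound $A>\epsilon^2$.
\end{proposition}

\begin{proof}
List the cubes $k+Q$, $k\in\bz^d$, as $C_1,C_2,\dots$. Each has finite $\nu$-measure by Lemma \ref{lem2.1}, and $\|e_x-e_{x'}\|^2=2-2\operatorname{Re}\widehat\mu(x-x')$ tends to $0$ as $x-x'\to0$. So we can divide $C_n$ into finitely many half-open cubes on each of which $\nu(C_n)\|e_x-e_{x'}\|^2\leq2^{-n}\epsilon^2$. Let $T$ send each of these cubes to its center, and let $\nu'$ be the image of $\nu$ under $T$. Then $\|F\|_{L^2(\nu')}=\|F\circ T\|_{L^2(\nu)}$ and
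\[
\|F\circ T-F\|_{L^2(\nu)}^2\leq\|f\|^2\sum_{n\geq1}\int_{C_n}\|e_{T(x)}-e_x\|^2\,d\nu(x)\leq\epsilon^2\|f\|^2.\qedhere
\]
\end{proof}

Gabardo and Lai \cite[Section 1]{GL16} give sets of finite measure on which the integer frequencies violate the upper or the lower frame inequality. A variant of their examples defeats all mesh sizes at once.

\begin{example}\label{ex3.2}
Let $E\subset\br$ be a dense open set of Lebesgue measure $1$, and let $d\mu=\chi_E\,dt$. By Plancherel's theorem, Lebesgue measure is a frame measure for $\mu$ with $A=B=1$. Its discretization with $x_k=rk$ is $\nu'=r\sum_{k\in\bz}\delta_{rk}$. We claim that for every $r>0$ both frame inequalities fail for $\nu'$.

Fix $r>0$ and $N\geq2$. The set $\bigcap_{j=1}^N(E-j/r)$ is open and dense, so it contains an interval $I$ with $0<|I|<1/r$. Let $f=\sum_{j=1}^Nb_j\chi_{I+j/r}$. Then $F(rk)=\bigl(\sum_jb_j\bigr)\widehat{\chi_I}(rk)$, and Parseval's identity on an interval of length $1/r$ containing $I$ gives
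\[
\int|F|^2\,d\nu'=|I|\,\Bigl|\sum_{j=1}^Nb_j\Bigr|^2,\qquad\text{whereas}\qquad\|f\|^2=|I|\sum_{j=1}^N|b_j|^2.
\]
The ratio of these quantities is $N$ when all $b_j=1$, and it is $0$ when $b=(1,-1,0,\dots,0)$. Since $N$ is arbitrary, the claim follows. Thus compact support cannot be dropped from Theorem \ref{th2.3}.
\end{example}

\end{document}
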